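\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=cyan,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Sph}{S^2_\infty}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\intr}{int}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

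\begin{document}
\title{Cannon--Thurston maps for foliations with branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buckminster showed that the leftmost universal circle of a non $\R$-covered Anosov foliation of a closed hyperbolic 3-manifold maps continuously and equivariantly onto the sphere at infinity. We prove this for every non $\R$-covered taut foliation that is almost transverse to a quasigeodesic pseudo-Anosov flow. The main step involves no flow: the map exists whenever the half-planes in the leaves are uniformly quasiconvex in $\HH^3$. As a corollary, the fundamental group acts on the leftmost circle of any such foliation with pseudo-Anosov dynamics.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a closed hyperbolic 3-manifold $M$ fibers over the circle, the lifts of the fibers to $\wt M\cong\HH^3$ share one circle at infinity. Cannon and Thurston proved that this circle maps continuously and equivariantly onto the sphere at infinity $\Sph$ \cite{CT}. For a general taut foliation the circles at infinity of the leaves differ, and the common circle is replaced by a \emph{universal circle}, which maps monotonically onto each of them. Following Thurston, Calegari and Dunfield built two universal circles from the foliation alone, the \emph{leftmost} and \emph{rightmost} circles \cite{CD}.

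Buckminster asked which universal circles give rise to sphere-filling curves \cite{Buc}. She showed that the leftmost circle does when the foliation is the weak unstable foliation of a non $\R$-covered Anosov flow. Her proof uses an identification, special to Anosov foliations, of the orbit space with most of the circle bundle at infinity \cite{BT}.

A different universal circle is available when the foliation is almost transverse to a pseudo-Anosov flow, namely the boundary $\partial\orb$ of the flow space \cite{LMT}. If the flow is quasigeodesic, then $\partial\orb$ maps onto $\Sph$ \cite{Fra,Fen16}, and Fenley, Landry and Taylor showed that this map is compatible with the leaves \cite{FLT}. For finite depth foliations and flows without perfect fits, $\partial\orb$ is isomorphic to the leftmost circle, by work of Huang \cite{Hua} and Landry--Taylor \cite{LT}. In general the two actions need not even be conjugate \cite{BT}. We show that the leftmost circle nevertheless has a sphere-filling curve of its own.

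\subsection*{Results}
Throughout, $\mc F$ is a taut, cooriented foliation of a closed, oriented hyperbolic 3-manifold $M$. It has the \defn{continuous extension property} if the inclusion of each lifted leaf $\lambda$ extends continuously to a map $i_\lambda\colon\partial\lambda\to\Sph$ on its ideal circle. We use the following notion from \cite{Buc}; see Section~\ref{sec:background} for the other terms.

\begin{definition}\label{def:ct}
Let $\mc F$ have the continuous extension property. A \defn{Cannon--Thurston map} for a minimal universal circle $(\mc C,\{\pi_\lambda\})$ is a continuous, $\pi_1(M)$-equivariant map $h\colon\mc C\to\Sph$ that agrees with $i_\lambda\circ\pi_\lambda$ on the core of $\pi_\lambda$ for every leaf $\lambda$.
\end{definition}

Such a map is onto, because $\pi_1(M)$ acts minimally on $\Sph$.

\begin{thm}\label{thm:main}
Suppose that $\mc F$ is not $\R$-covered and is almost transverse to a quasigeodesic pseudo-Anosov flow. Then the leftmost and rightmost universal circles of $\mc F$ admit Cannon--Thurston maps.
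\end{thm}

Perfect fits are allowed, and there is no restriction on depth or holonomy. The theorem contains the main theorem of \cite{Buc}: a non $\R$-covered Anosov flow on $M$ is quasigeodesic \cite{Fen22}, and it can be tilted to be transverse to its own weak unstable foliation (see \cite{BT}). The theorem also applies to every non $\R$-covered finite depth foliation that is almost transverse to a pseudo-Anosov flow, since the flow is then quasigeodesic \cite{FM}. Such flows are provided by largely unpublished work of Gabai and Mosher; see the account in \cite{LT}.

For foliations with one-sided branching a suitable flow always exists, and the result is essentially contained in work of Calegari \cite{Cal03} and Fenley \cite{Fen12}. The new case is two-sided branching, where we pass through a geometric condition.

\begin{definition}\label{def:qc}
The foliation $\mc F$ is \defn{quasiconvex} if there is $R>0$ with the following property. Whenever $P$ is a half-plane bounded by a leafwise geodesic in a lifted leaf, every geodesic segment of $\HH^3$ with endpoints in $P$ lies within distance $R$ of $P$.
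\end{definition}

This does not ask that leaves be quasi-isometrically embedded, or even uniformly properly embedded.

\begin{thm}\label{thm:qc}
If $\mc F$ is quasiconvex, then it has the continuous extension property, and its leftmost and rightmost universal circles admit Cannon--Thurston maps.
\end{thm}

\begin{thm}\label{thm:flow}
If $\mc F$ has two-sided branching and is almost transverse to a quasigeodesic pseudo-Anosov flow, then $\mc F$ is quasiconvex.
\end{thm}

The dynamical corollary of \cite{Buc} extends as well.

\begin{cor}\label{cor:dyn}
The maps in Theorems~\ref{thm:main} and~\ref{thm:qc} are uniformly finite-to-one. Each nontrivial element of $\pi_1(M)$ has a power whose fixed set on the circle is finite and nonempty, with attracting and repelling points alternating.
\end{cor}

Finiteness of the fibers of Cannon--Thurston maps is attributed in \cite{Buc} to forthcoming work of Fenley, Mann and Potrie. We include a short proof for our setting.

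\subsection*{The $\R$-covered case}
Theorem~\ref{thm:main} fails without branching. Consider the weak unstable foliation of a skew Anosov flow on $M$, which is transverse to a quasigeodesic pseudo-Anosov flow \cite{Fen12}. Its markers foliate the complement of an invariant section, the nonmarker section, and they spiral once around from one side of this section to the other \cite[Section 6]{BT}. So an admissible section can leave the nonmarker section to only one side going up, and only to the other side going down. Hence the nonmarker section is a point of either the leftmost or the rightmost circle. It is a global fixed point, so that circle has no equivariant map to $\Sph$.

\subsection*{Proof strategy}
As in \cite{Buc}, we send the special section based at $p\in\partial\lambda$ to $i_\lambda(p)$, and the difficulty is that a section can be based, or almost based, at many leaves. Quasiconvexity makes the loops $i_\lambda\circ\pi_\lambda$ equicontinuous. This reduces Theorem~\ref{thm:qc} to one statement: along an interval of leaves at which a section is almost based, its image in $\Sph$ does not move.

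In \cite{Buc} the corresponding statement is read off from the master sets of the Anosov flow. We use the convergence action on $\Sph$ instead. A section whose image moves cannot be isolated among such sections, since it would then have a nonelementary stabilizer fixing a point of $\Sph$. So there are three such sections very close together. Magnifying them, we find long markers nearby, and these prevent the motion. The magnification is controlled by the unlinking of incomparable leaves in a universal circle, which also underlies Calegari's construction of laminations in \cite{Cal06}.

\subsection*{Outline of paper}
Section~\ref{sec:background} collects background. Section~\ref{sec:anchors} concerns the order structure of the leftmost circle, and Section~\ref{sec:loops} the extensions of leaves of a quasiconvex foliation. The key constancy statement is proved in Section~\ref{sec:const}. Section~\ref{sec:flow} proves Theorem~\ref{thm:flow}, Section~\ref{sec:onesided} treats one-sided branching, and Section~\ref{sec:proof} completes the proofs.

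\subsection*{Future directions}
We have not removed the flow hypothesis from Theorem~\ref{thm:main}. Doing so would establish the continuous extension property for all foliations with two-sided branching, which is open; see \cite[Question 10.2]{Cal02}. By Theorem~\ref{thm:qc}, both would follow from a positive answer to the next question.

\begin{question}
Is every taut foliation with two-sided branching quasiconvex?
\end{question}

We also do not decide whether the leftmost circle is itself a flow space boundary, as predicted by \cite[Conjecture 1.5]{LMT}.

\section{Background}\label{sec:background}

\subsection{The action on the sphere}
Write $\Gamma=\pi_1(M)$, and identify $\wt M$ with the open unit ball centered at $o$. Diameters and the notation $|z-z'|$ refer to the Euclidean metric on the closed ball. A sequence of sets \defn{escapes} if each compact subset of $\wt M$ meets only finitely many of them. Fix a compact set $D$ with $\Gamma D=\wt M$. Fix $\delta_0>0$ such that any geodesic within hyperbolic distance $1$ of $D$ has endpoints at least $\delta_0$ apart.

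If $g_no\to z_+$ and $g_n^{-1}o\to z_-$ in $\Sph$, then $g_n\to z_+$ locally uniformly away from $z_-$. The stabilizer of a point of $\Sph$ is trivial or cyclic, and at most one axis of $\Gamma$ ends at that point. We use the following standard magnification argument twice.

\begin{lemma}\label{lem:zoom}
Let $\Gamma$ act on a set $Y$. Let $\mc P$ be a nonempty invariant set of pairs $(y,Z)$, where $y\in Y$ and $Z\subset\Sph$ is a nondegenerate continuum. Suppose that for each pair the stabilizer of $y$ fixes a point of $\Sph$. Then infinitely many distinct $y$ occur in pairs with $\diam Z\ge\delta_0$.
\end{lemma}

\begin{proof}
Fix $(y,Z)\in\mc P$. The limit set of the stabilizer of $y$ has at most two points, so we may choose $z\in Z$ outside it, and $z'\in Z\ssm\{z\}$. Choose $g_k$ so that $g_kD$ meets the geodesic from $z'$ to $z$ and $g_ko\to z$. Then $\diam g_k^{-1}Z\ge\delta_0$. If $g_k^{-1}y$ took finitely many values, infinitely many $g_k$ would lie in one right coset of the stabilizer, and $z$ would be in its limit set.
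\end{proof}

\subsection{Leaf spaces}
From now on a \emph{leaf} is a leaf of the lift of $\mc F$ to $\wt M$. Leaves are properly embedded planes, and each meets a foliation box in at most one plaque. The leaf space $\mc L$ is a simply connected, possibly non-Hausdorff 1-manifold. We write $\mu<\lambda$ if a positive transversal runs from $\mu$ to $\lambda$, and $[\mu,\lambda]$ for the interval of leaves it crosses. A \defn{chain} is a set of pairwise comparable leaves. By tautness, each leaf lies above some translate of any given leaf, and below another.

Let $\mc L^\pm_\lambda$ consist of $\lambda$ and the leaves in its positive, respectively negative, complementary half-space. The \defn{path} $\gamma(\lambda,\lambda')$ consists of $\lambda$, $\lambda'$ and the leaves separating them. It is a finite union of compact, possibly degenerate intervals, and consecutive intervals are joined by a pair of nonseparated leaves.

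Let $\nu$ run upward through a chain with no greatest element. If these leaves accumulate at a point $x$, then a foliation box at $x$ shows that $\nu$ converges in $\mc L$ to the leaf through $x$. We call such a leaf a \defn{limit leaf}. If there is none, the leaves escape. The same holds going downward.

The foliation is \defn{$\R$-covered} if $\mc L$ is a chain. It has \defn{two-sided branching} if some pair of leaves has no common upper bound and some pair has no common lower bound. Otherwise it has \defn{one-sided branching}.

\subsection{Universal circles}
By Candel's theorem \cite{Can}, we may give the leaves continuously varying hyperbolic metrics. Their ideal circles form a circle bundle $E_\infty$ over $\mc L$. A \defn{universal circle} is a circle $\mc C$ with a $\Gamma$-action and an equivariant family of monotone degree one maps $\pi_\lambda\colon\mc C\to\partial\lambda$ such that:
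\begin{enumerate}
\item $(t,\lambda)\mapsto\pi_\lambda(t)$ is continuous on $\mc C\times\mc L$;
\item if $\lambda,\mu$ are incomparable, then the core of $\pi_\lambda$ lies in one fiber of $\pi_\mu$.
\end{enumerate}
Here the \defn{core} $K_\lambda$ is the perfect set of points at which $\pi_\lambda$ is not locally constant. Each $t\in\mc C$ defines a section $\lambda\mapsto\pi_\lambda(t)$ of $E_\infty$. The circle is \defn{minimal} if distinct points define distinct sections. An arc is \defn{collapsed} at $\lambda$ if $\pi_\lambda$ is constant on it.

For $x\in\lambda$, let $\sigma_x$ be the probability measure on $\mc C$ that pushes forward to the visual measure on $\partial\lambda$ seen from $x$. It has no atoms and has support $K_\lambda$. By (1), the measure of an arc depends continuously on $x$ and on the arc. For a closed arc $I$, put
\[
P_\lambda(I)=\{x\in\lambda:\sigma_x(I)\ge 1/2\}.
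\]
This is empty if $I$ is collapsed at $\lambda$. Otherwise it is the half-plane with ideal boundary $\pi_\lambda(I)$, or all of $\lambda$.

A \defn{marker} over $[\mu,\lambda]$ is a section $m$ of $E_\infty$ over that interval, given by the endpoints of a family of leafwise rays that stay $\vep$-close to each other through short transversals. Here $\vep$ is a small constant. The \emph{leaf pocket theorem} says that, for every $\vep$, every leaf $\lambda$ and either side of $\lambda$, the markers extending from $\lambda$ to that side have dense endpoints in $\partial\lambda$; see \cite[Section 5]{CD} and \cite[Section 6]{Fen09}. A section is \defn{admissible} if it crosses no marker.

Calegari and Dunfield associate to each $p\in E_\infty$ a \defn{special section} $s_p$ through $p$, and complete the set of these to the leftmost circle $\mc C$. We orient the circles so that left is the decreasing direction. We use the following features of the construction; see \cite[Section 6]{CD}, or the summaries in \cite{Cal06,Buc}.
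\begin{enumerate}
\item[(L1)] $\mc C$ is a minimal universal circle whose sections are admissible. The special sections are dense in it, and $gs_p=s_{gp}$.
\item[(L2)] Among admissible sections through $q\in\partial\lambda$, the section $s_q$ is leftmost over leaves $\nu>\lambda$ and rightmost over leaves $\nu<\lambda$.
\item[(L3)] If $p$ lies over $\mc L^\mp_\lambda$ and $q=\pi_\lambda(s_p)$, then $s_p$ and $s_q$ agree over $\mc L^\pm_\lambda$.
\end{enumerate}
Property (L3) holds because $s_p$ is continued along paths in $\mc L$ by a rule that depends only on its current value. Reversing the orientation of $M$ exchanges the leftmost and rightmost circles, so we only consider the leftmost one.

\subsection{Quasigeodesic flows}\label{sec:flowbg}
Suppose $\mc F$ is almost transverse to a quasigeodesic pseudo-Anosov flow. This means that it is positively transverse to a quasigeodesic flow $\psi$ obtained by dynamically blowing up some singular orbits. The flow $\psi$ is transitive \cite{Mos}. Its flow space $\orb$ is a plane with stable and unstable singular foliations. The singular points and blown-up segments form a locally finite family of disjoint compact trees, each contained in a leaf of both foliations. Every other point lies in an open \defn{rectangle} on whose closure the foliations are a product. A stable or unstable leaf is \emph{regular} if it misses the trees.

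We need the following facts, all of which are stated in \cite{FLT}.
\begin{enumerate}
\item[(F1)] The plane $\orb$ compactifies to a disk $\ol\orb$. The forward and backward endpoints of orbits extend to continuous equivariant maps $e^\pm\colon\ol\orb\to\Sph$, constant on stable and unstable leaves respectively. On $\partial\orb$ they agree with one finite-to-one map $e$ \cite{Fra,Fen16}.
\item[(F2)] The \defn{shadow} $\Omega_\lambda\subset\orb$ of a leaf $\lambda$ is the open connected set of orbits meeting $\lambda$. Each component of its frontier is a properly embedded line in a stable or unstable leaf \cite{Fen09}. Its closure $\ol\Omega_\lambda$ in $\ol\orb$ is a disk, and each frontier line cuts off a half-disk from it.
\item[(F3)] The homeomorphism $\Omega_\lambda\to\lambda$ extends continuously to $\omega_\lambda\colon\ol\Omega_\lambda\to\lambda\cup\partial\lambda$, which is constant on each frontier line. Let $\wh\pi_\lambda\colon\partial\orb\to\partial\lambda$ equal $\omega_\lambda$ on $\ol\Omega_\lambda\cap\partial\orb$ and be constant on the arcs cut off by frontier lines. These maps make $\partial\orb$ a universal circle \cite{LMT}. The core $\wh K_\lambda$ is the set of nonisolated points of $\ol\Omega_\lambda\cap\partial\orb$.
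\item[(F4)] The leaves extend continuously, and $\wh h_\lambda=i_\lambda\circ\wh\pi_\lambda$ equals $e$ on $\wh K_\lambda$ \cite[Theorem 1.1]{FLT}. Each gap of $\wh\pi_\lambda$ is spanned by a finite chain of frontier lines sharing endpoints, so $\wh h_\lambda=e$ on all of $\ol\Omega_\lambda\cap\partial\orb$.
\end{enumerate}

\section{Anchors of sections}\label{sec:anchors}

In this section $\mc F$ is arbitrary and $\mc C$ is its leftmost circle. We introduce a closed variant of the base of a section used in \cite{Buc}.

\begin{definition}
Let $S_\lambda=\{s_p:p\in\partial\lambda\}$ and $\Sigma_\lambda=K_\lambda\cup S_\lambda$. A section $s$ is \defn{anchored} at $\lambda$ if $s\in\Sigma_\lambda$.
\end{definition}

If $[l,r]$ is the fiber of $\pi_\lambda$ over $q$, then $\Sigma_\lambda\cap[l,r]=\{l,s_q,r\}$. Every arc not collapsed at $\lambda$ contains a whole fiber, so $\Sigma_\lambda$ is the closure of $S_\lambda$.

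\begin{lemma}\label{lem:fan}
With this notation, $[l,s_q]$ is collapsed at every $\nu\ge\lambda$, and $[s_q,r]$ is collapsed at every $\nu\le\lambda$. Moreover, every marker is contained in a section of $\mc C$.
\end{lemma}

\begin{proof}
Over an interval of leaves, lift the maps $\pi_\nu$ continuously to monotone maps of lines. The admissible section $l$ passes through $q$ and lies weakly to the left of $s_q$. By (L2), their lifts agree for $\nu\ge\lambda$. The claim for $r$ is symmetric.

For a lifted marker $m$, consider the compact intervals $\pi_\nu^{-1}(m(\nu))$ in the line. If two were disjoint, a section between them would cross $m$. So they pairwise intersect, and hence have a common point.
\end{proof}

Let $\mc C^\pm_\lambda$ be the closure of the set of special sections based over $\mc L^\pm_\lambda$. These two closed sets cover $\mc C$.

\begin{lemma}\label{lem:sides}
We have $\mc C^+_\lambda\cap\mc C^-_\lambda=\Sigma_\lambda$. Consequently, an arc that meets $\Sigma_\mu$ and $\Sigma_{\mu'}$ meets $\Sigma_\lambda$ for every $\lambda\in\gamma(\mu,\mu')$.
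\end{lemma}

\begin{proof}
Clearly $\Sigma_\lambda$ lies in both sets. Suppose $t$ lies in both and is interior to the fiber over $q$. Then $t$ is a limit of special sections through $q$ based over $\mc L^-_\lambda$. By (L3), it agrees with $s_q$ over $\mc L^+_\lambda$. Likewise it agrees with $s_q$ over $\mc L^-_\lambda$, so $t=s_q$. The second claim holds because the arc is connected and meets both $\mc C^+_\lambda$ and $\mc C^-_\lambda$.
\end{proof}

\begin{lemma}\label{lem:unlink}
If $\lambda,\lambda'$ are incomparable, there is a closed arc $A$ with $\Sigma_{\lambda'}\subset A$ and $\Sigma_\lambda\cap\intr A=\varnothing$. If they are nonseparated, then also $S_\lambda\cap S_{\lambda'}=\varnothing$.
\end{lemma}

\begin{proof}
Let $\kappa,\kappa'$ be a nonseparated pair on $\gamma(\lambda,\lambda')$, in this order. By symmetry, suppose they are limits of the same leaves from below. Then $\lambda\in\mc L^+_\kappa$ and $\lambda'\in\mc L^+_{\kappa'}$. By continuity, an arc collapsed at all leaves below one of $\kappa,\kappa'$ is collapsed at both.

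Let $[l,r]$ be the fiber of $\pi_\kappa$ containing $K_{\kappa'}$, lying over $q$. Take $p\in\partial\kappa'$, and let $r_p\in K_{\kappa'}$ be the right endpoint of its fiber. By Lemma~\ref{lem:fan}, the arc $[s_p,r_p]$ is collapsed at $\kappa$, so it lies in $[l,r]$. Suppose $s_p\in[s_q,r]$. That arc is collapsed at $\kappa'$, so $r_p=r$. But $K_{\kappa'}$ accumulates on $r_p$ from the right, which contradicts $K_{\kappa'}\subset[l,r]$. Hence $S_{\kappa'}\subset[l,s_q)$. In particular $S_\kappa\cap S_{\kappa'}=\varnothing$.

Put $A=[l,s_q]$, so that $\Sigma_{\kappa'}\subset A$. The interior of $A$ misses $\Sigma_\kappa$ and meets $K_{\kappa'}\subset\mc C^-_\kappa$. By Lemma~\ref{lem:sides} and connectedness, it misses $\mc C^+_\kappa$. Symmetrically, there is an arc $A'\supset\Sigma_\kappa$, with endpoints in $\Sigma_{\kappa'}$, whose interior misses $\mc C^+_{\kappa'}$. The open arc $\mc C\ssm A$ meets $A'$ and contains neither of its endpoints, so it lies in $\intr A'$. Therefore $\mc C^+_{\kappa'}\subset A$. Finally, $\Sigma_\lambda\subset\mc C^+_\kappa$ and $\Sigma_{\lambda'}\subset\mc C^+_{\kappa'}$.
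\end{proof}

\begin{corollary}\label{cor:order}
\leavevmode
\begin{enumerate}
\item Given three disjoint arcs, the leaves $\nu$ for which $\Sigma_\nu$ meets all three form a chain.
\item If $s$ is anchored at some leaf, then its stabilizer preserves a nonempty chain.
\item Suppose $a_2\in(a_1,a_3)$, and the three points have distinct images at a leaf $c_0$. If all three are anchored at a leaf $c$ comparable to $c_0$, then $[a_1,a_3]$ is not collapsed at $c$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For two incomparable such leaves, each of the three arcs would contain an endpoint of the arc $A$ of Lemma~\ref{lem:unlink}.

(2) The leaves whose cores accumulate on $s$ from the right form a chain, by axiom (2) for universal circles. The same holds on the left. If both chains are empty, then $s$ lies in no core, so it is anchored exactly at the leaves $\nu$ with $s\in S_\nu$. This set contains the path between any two of its leaves by Lemma~\ref{lem:sides}, and contains no nonseparated pair by Lemma~\ref{lem:unlink}. So it is a chain.

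(3) Otherwise $(a_1,a_2,a_3)=(l,s_q,r)$ for a fiber of $\pi_c$. By Lemma~\ref{lem:fan}, one of $[a_1,a_2]$ and $[a_2,a_3]$ is then collapsed at $c_0$.
\end{proof}

\section{Continuous extensions of leaves}\label{sec:loops}

In this section and the next, $\mc F$ is quasiconvex. A geodesic segment far from $o$ has small diameter, so escaping half-planes have diameters tending to zero. The same holds for escaping leaves, since a leaf is a union of two intersecting half-planes. It also holds for escaping closed half-spaces bounded by leaves, since the complement in $\wt M$ of a small Euclidean ball centered on $\Sph$ is connected.

Half-planes of a leaf $\lambda$ that shrink to a point of $\partial\lambda$ escape. Hence they shrink to a point of $\Sph$, and $\lambda$ extends continuously. We write $i(p)=i_\lambda(p)$ for $p\in\partial\lambda$, and
\[
h_\lambda=i_\lambda\circ\pi_\lambda\colon\mc C\to\Sph.
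\]
The map $i$ is constant along each marker, because the rays of a marker stay a bounded distance apart. The next lemma is well known, and its proof uses only the continuous extension property.

\begin{lemma}\label{lem:nonconst}
No $i_\lambda$ is constant.
\end{lemma}

\begin{proof}
If $i_\lambda\equiv z$, then one of the half-spaces bounded by $\lambda$ accumulates in $\Sph$ only at $z$. By tautness and compactness, there are finitely many closed transversals such that every point of $\lambda$ is a bounded distance from a lift crossing $\lambda$. Each such lift is uniformly close to an axis of $\Gamma$, and this axis must end at $z$. So $\lambda$ lies in a bounded neighborhood of one geodesic. A leafwise ball of radius $r$ is then covered by $O(r)$ plaques, contradicting its exponential area growth.
\end{proof}

For a closed arc $I\subset\mc C$, let
\[
\rho(I)=\sup_{\lambda\in\mc L}\diam\big(P_\lambda(I)\cup h_\lambda(I)\big).
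\]

\begin{lemma}\label{lem:equi}
\leavevmode
\begin{enumerate}
\item $\rho(I)\to0$ as the length of $I$ tends to $0$. In particular, the loops $h_\lambda$ are equicontinuous.
\item If $t$ is anchored at $\kappa$, then $\nu\mapsto h_\nu(t)$ is continuous at $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As the length tends to zero, $\sigma_x(I)\to0$ uniformly for $x$ in a compact set. So the sets $P_\lambda(I)$ escape, uniformly in $\lambda$. When $P_\lambda(I)$ is nonempty its closure contains $h_\lambda(I)$, and otherwise $h_\lambda(I)$ is a point.

(2) Suppose $t\in K_\kappa$, and let $I$ be a short arc with $t$ in its interior. Some $x\in\kappa$ has $\sigma_x(I)>1/2$. For $\nu$ near $\kappa$, the set $P_\nu(I)$ therefore has points near $x$. Hence $\limsup_{\nu\to\kappa}|h_\nu(t)-h_\kappa(t)|\le2\rho(I)$, which is arbitrarily small. If $t=s_q$ lies in the fiber $[l,r]$, then $h_\nu(t)=h_\nu(l)$ for $\nu\ge\kappa$ and $h_\nu(t)=h_\nu(r)$ for $\nu\le\kappa$, by Lemma~\ref{lem:fan}. Since $l,r\in K_\kappa$, the first case applies.
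\end{proof}

Without the anchoring hypothesis, $h_\nu(t)$ can jump. It does have one-sided limits.

\begin{lemma}\label{lem:chain}
As $\nu$ runs upward, or downward, through a nonempty chain, $h_\nu$ converges uniformly. For each chain there are at most two points of $\Sph$ at which escaping sequences of its leaves accumulate.
\end{lemma}

\begin{proof}
Consider the upward direction. We may assume there is no greatest element. Suppose first that there is no limit leaf. Then the leaves eventually miss a fixed arc from one of them to $o$, so $o$ is eventually on their negative side. Their positive half-spaces are nested and escape, so they shrink to a point of $\Sph$.

Now suppose there are limit leaves. By equicontinuity, it is enough to show that a subsequential limit $f$ of the $h_\nu$ is uniquely determined. By Lemma~\ref{lem:equi}, $f=h_\kappa$ on $K_\kappa$ for each limit leaf $\kappa$. Let $I$ be a closed arc missing all these cores. The sets $P_\nu(I)$ escape, since an accumulation point $x$ would lie on a limit leaf and satisfy $\sigma_x(I)\ge1/2$. So $f$ is constant on $I$. These conditions determine $f$.

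Finally, an escaping monotone sequence in a chain cannot stay in a compact interval. So it is cofinal or coinitial, and the first paragraph applies.
\end{proof}

The next lemma converts oscillation along varying paths into oscillation along a fixed interval.

\begin{lemma}\label{lem:reduce}
Let $I_n$ be closed arcs containing $s$, with lengths tending to zero. Let $\gamma_n=\gamma(\lambda_n,\lambda_n')$ be paths such that $I_n$ meets $\Sigma_\nu$ for every $\nu\in\gamma_n$. Put $f(\nu)=h_\nu(s)$, and suppose $\diam f(\gamma_n)\ge\delta>0$ for all $n$. Then some interval $[\mu,\lambda]$ with $f(\mu)\ne f(\lambda)$ lies in infinitely many $\gamma_n$.
\end{lemma}

\begin{proof}
Put $\rho_n=\rho(I_n)+1/n$. For $\kappa\in\gamma_n$, apply Lemma~\ref{lem:equi}(2) to a point of $I_n\cap\Sigma_\kappa$. This gives a neighborhood of $\kappa$ on which $|f-f(\kappa)|<2\rho_n$. Intervals are connected, and neighborhoods of nonseparated leaves intersect. So any two points of $f(\gamma_n)$ are joined by a finite sequence in $f(\gamma_n)$ with steps smaller than $4\rho_n$.

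Let $\vep=\delta/5$. Choose a closed ball $Q$ about $o$ such that closed half-spaces bounded by leaves and missing $Q$ have diameter less than $\vep$. If $\nu\in\gamma_n$ misses $Q$, then its closed half-space missing $Q$ contains $\lambda_n$ or $\lambda_n'$. So $f(\nu)$ is within $\vep$ of $f(\lambda_n)$ or $f(\lambda_n')$.

The leaves meeting $Q$ lie in finitely many compact intervals $T_j$. Each nonempty $\gamma_n\cap T_j$ is an interval. After passing to a subsequence, its endpoints converge in $T_j$ to leaves $a_j\le b_j$. If the lemma fails, then $f$ is constant on $(a_j,b_j)$. It has one-sided limits at $a_j$ and $b_j$ by Lemma~\ref{lem:chain}. Hence $f(\gamma_n\cap T_j)$ lies within $o(1)$ of a fixed finite set.

Thus $f(\gamma_n)$ is covered by two balls of radius $\vep$ and a bounded number of sets of diameter $o(1)$. By the first paragraph, $\diam f(\gamma_n)\le4\vep+o(1)$. This is a contradiction.
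\end{proof}

\section{Constancy along anchors}\label{sec:const}

We now show that $h_\nu(s)$ is constant along any interval of leaves at which $s$ is anchored. The main case is that of a section approximated by others anchored over the same interval.

\begin{proposition}\label{prop:parallel}
Suppose that distinct sections $s_n$ converge to $s$, and that each $s_n$ is anchored at every leaf of $[\mu,\lambda]$. Then $h_\mu(s)=h_\lambda(s)$.
\end{proposition}

\begin{proof}
The section $s$ is also anchored along $[\mu,\lambda]$, so $\xi(\nu)=h_\nu(s)$ is continuous there. Suppose $\xi(\mu)\ne\xi(\lambda)$. Choose intervals $W=[\mu,\mu']$ and $W'=[\lambda',\lambda]$ whose images under $\xi$ are nondegenerate and disjoint.

We may assume that $s_n\to s$ monotonically from one side. Let $I_n$ be the short arc between $s$ and $s_n$. A fiber of $\pi_\nu$ contains at most three points of $\Sigma_\nu$. After passing to a subsequence, the triple $\tau_n=(s,s_{n+1},s_n)$ therefore has three distinct images at every $\nu\in[\mu,\lambda]$. Let $F_\nu$ be the fiber of $\pi_\nu$ containing $s$. As $I_n$ is never collapsed, all the $F_\nu$ have $s$ as an endpoint on the same side. In particular,
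\begin{equation}\label{eq:nested}
\text{the arcs $F_\nu$, for $\nu\in[\mu,\lambda]$, are totally ordered by inclusion.}
\end{equation}

Say that a triple is \emph{centered} at $x$ if its three complementary arcs each have $\sigma_x$-measure $1/3$. Let $x_n(\nu)\in\nu$ be the point at which $\tau_n$ is centered. It depends continuously on $\nu$ and lies in $P_\nu(I_n)$. So $x_n\to\xi$ uniformly on $[\mu,\lambda]$.

The triples centered at points of $D$ form a compact set of distinct triples. Cover it by finitely many \emph{boxes}, each a product of three disjoint open arcs. By Corollary~\ref{cor:order}(1), each box determines a chain, consisting of the leaves at which some triple of the box is anchored.

\medskip\noindent\emph{Step 1: along a subsequence, there are $\nu_n\in W$ with $x_n(\nu_n)$ at bounded hyperbolic distance from $\lambda$.}

Suppose not. Fix a point $w\in\lambda$. By Lemma~\ref{lem:chain}, escaping sequences in the chains of the boxes accumulate only on a finite set $Z\subset\Sph$. Only finitely many $a\in\Gamma$ satisfy $aD\cap D\ne\varnothing$. Choose $\eta>0$ so small that, for these $a$ and for $z,z'\in Z$, the Euclidean balls satisfy $aB(z',\eta)\cap B(z,\eta)=\varnothing$ unless $az'=z$.

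Let $gD$ meet the curve $x_n(W)$. Then $g^{-1}\tau_n$ lies in a box, and $g^{-1}\lambda$ lies in the chain of that box. This leaf is far from $D$, uniformly in $g$, when $n$ is large. So $g^{-1}w\in B(z(g),\eta)$ for some $z(g)\in Z$. By the choice of $\eta$, intersecting tiles $gD$ give the same point $gz(g)$. The curve is connected, so this point is the same for all tiles meeting it.

The elements $g$ in question therefore lie in at most $|Z|$ left cosets of stabilizers of points of $Z$. These stabilizers are trivial or cyclic. So $x_n(W)$ lies within a fixed distance of a union of $|Z|$ geodesics, with the distance independent of $n$. Along a subsequence, such sets accumulate on at most $2|Z|$ points of $\Sph$. But $x_n(W)$ converges to the nondegenerate continuum $\xi(W)$, a contradiction.

\medskip\noindent\emph{Step 2: magnifying.}

Choose $g_n$ with $g_n^{-1}x_n(\nu_n)\in D$. Pass to a subsequence so that
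\[
\nu_n\to\nu_0\in W,\qquad g_n^{-1}x_n(\nu_n)\to y,\qquad g_n^{-1}\tau_n\to\tau,\qquad g_n^{-1}o\to z_-,
\]
and so that all $g_n^{-1}\tau_n$ lie in one box. Then $\tau$ is centered at $y$, and $g_no\to z_+:=\xi(\nu_0)$. Let $c_0$ be the leaf through $y$, and put $c_n=g_n^{-1}\nu_n$ and $\lambda_n=g_n^{-1}\lambda$. Thus $c_n\to c_0$ and $c_n\le\lambda_n$, and the $\lambda_n$ form a chain. We claim the following.
\begin{itemize}
\item[$(*)$] Suppose $c=c_0$, or $c_0<c\le\lambda_n$ for all large $n$. Then $[c_0,c]$ has a neighborhood $N$ such that $\sup_{\nu\in g_nN}|h_\nu(s)-z_+|\to0$.
\end{itemize}
Let $I$ be the limit of the arcs $g_n^{-1}I_n$. Each leaf of $(c_0,c]$ eventually lies in $[c_n,\lambda_n]$, so $\tau$ is anchored at it. By Corollary~\ref{cor:order}(3), $I$ is not collapsed at any leaf of $[c_0,c]$. By compactness, there are a closed arc $A\subset\intr I$, a compact set $Q\subset\wt M$ and a neighborhood $N$ of $[c_0,c]$ such that $P_\nu(A)$ meets $Q$ for all $\nu\in N$. For large $n$ we have $g_nA\subset I_n$. So for $\nu\in g_nN$, the point $h_\nu(s)$ is within $\rho(I_n)$ of $g_nQ$. Since $g_nQ\to z_+$, this proves $(*)$.

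For large $n$, the leaves $c_0$ and $\lambda_n$ are comparable. Otherwise Lemma~\ref{lem:unlink} gives a complementary arc of $g_n^{-1}\tau_n$ with $\sigma_y$-measure $1$, whereas these measures tend to $1/3$. Since $\xi(\lambda)\ne z_+$, the leaves $\lambda_n$ eventually lie outside any neighborhood $N$ given by $(*)$. Taking $c=c_0$ shows that $\lambda_n>c_0$ for large $n$. A nonincreasing subsequence of $\lambda_n$ would converge to a leaf $c$ as in $(*)$, which is impossible for the same reason. So we may assume that $\lambda_n$ is strictly increasing. By Step 1 it does not escape, so it has a limit leaf $\kappa$.

\medskip\noindent\emph{Step 3: there are $\nu_1\in[\nu_0,\lambda)$ and $t\in F_{\nu_1}$ such that $\xi\equiv z_+$ on $[\nu_0,\nu_1]$ and $h_\nu(t)=z_+$ for all $\nu\in(\nu_1,\lambda]$.}

By Lemma~\ref{lem:nonconst} and the leaf pocket theorem, there are two markers extending downward from $\kappa$, with distinct endpoints, on which $i\ne z_-$. For some term $c$ of the sequence $\lambda_n$, both are defined and disjoint over $[c,\kappa]$. The leaves $\nu_n'=g_nc$ eventually lie in $[\nu_n,\lambda]$, and we may assume $\nu_n'\to\nu_1$. By $(*)$, $\xi\equiv z_+$ on $[\nu_0,\nu_1]$. In particular $\nu_1<\lambda$.

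Consider the isometries $g_n\colon c\to\nu_n'$, trivializing $E_\infty$ over $[\mu,\lambda]$ by a transversal. They send the nondegenerate arc $\pi_c(A)$ from the proof of $(*)$ into $\pi_{\nu_n'}(I_n)$, which converges to the point $\pi_{\nu_1}(s)$. Along a subsequence, these M\"obius maps therefore converge to $\pi_{\nu_1}(s)$ at all but at most one point of $\partial c$. So one of our two markers, say $m$, satisfies $g_nm(c)\to\pi_{\nu_1}(s)$.

The marker $g_nm$ is defined over $[\nu_n',\lambda]$, because $\lambda_n\in[c,\kappa]$. Let $t_n\in\mc C$ contain it, using Lemma~\ref{lem:fan}, and let $t$ be a subsequential limit of the $t_n$. Then $t\in F_{\nu_1}$. For $\nu\in(\nu_1,\lambda]$,
\[
h_\nu(t)=\lim_{n\to\infty} h_\nu(t_n)=\lim_{n\to\infty} g_n\,i(m)=z_+,
\]
since $i(m)\ne z_-$.

\medskip\noindent\emph{Step 4: the contradiction.}

Repeat Steps 1--3 with $W'$ in place of $W$, exchanging up and down. We obtain a leaf $\nu_2$, joined to $W'$ by an interval on which $\xi$ is constant, and a section $t'\in F_{\nu_2}$ with $h_\nu(t')=\xi(\nu_2)$ for all $\nu\in[\mu,\nu_2)$. Since $\xi(W)$ and $\xi(W')$ are disjoint, we have $\xi(\nu_1)\ne\xi(\nu_2)$ and $\nu_1<\nu_2$. Now use \eqref{eq:nested}. If $F_{\nu_1}\subset F_{\nu_2}$, then $\xi(\nu_1)=h_{\nu_2}(t)=\xi(\nu_2)$. If $F_{\nu_2}\subset F_{\nu_1}$, then $\xi(\nu_2)=h_{\nu_1}(t')=\xi(\nu_1)$. Both are impossible.
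\end{proof}

\begin{proposition}\label{prop:const}
If $s$ is anchored at every leaf of $[\mu,\lambda]$, then $h_\mu(s)=h_\lambda(s)$.
\end{proposition}

\begin{proof}
Let $\mc P$ be the set of pairs $(s,Z)$ in which $Z=\{h_\nu(s):\nu\in\beta\}$ is nondegenerate, for some compact interval $\beta$ along which $s$ is anchored. Each such $Z$ is a continuum. By Corollary~\ref{cor:order}(2), the stabilizer of $s$ preserves a nonempty chain. It therefore fixes the upward limit of $h_\nu(s)$ along that chain, which exists by Lemma~\ref{lem:chain}.

Suppose $\mc P\ne\varnothing$. Lemma~\ref{lem:zoom} gives distinct sections $s_n$, anchored along intervals $\beta_n$ on which $h_\nu(s_n)$ has oscillation at least $\delta_0$. We may assume $s_n\to s$. By equicontinuity, $h_\nu(s)$ has oscillation at least $\delta_0/2$ on $\beta_n$ for large $n$. Apply Lemma~\ref{lem:reduce} to the short arcs between $s$ and $s_n$. It gives an interval $[\mu,\lambda]$, contained in infinitely many $\beta_n$, with $h_\mu(s)\ne h_\lambda(s)$. This contradicts Proposition~\ref{prop:parallel}.
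\end{proof}

\section{Quasiconvexity from a transverse flow}\label{sec:flow}

Let $\psi$ be as in Section~\ref{sec:flowbg}. We no longer assume that $\mc F$ is quasiconvex. The idea is that a large half-plane must cross a definite rectangle of orbits. Branching prevents it from doing so only at very late or very early times.

\subsection{Rectangles in shadows}
Extend $\wh h_\lambda$ to $\ol\orb\ssm\Omega_\lambda$ by making it constant on the closed half-disk cut off by each frontier line. By (F4), it equals $e^+$ on stable frontier lines and $e^-$ on unstable ones. For $t\in\partial\orb$, let $V(t,\vep)$ be the component containing $t$ of the open subset of $\ol\orb$ on which both $e^+$ and $e^-$ are within $\vep$ of $e(t)$.

\begin{lemma}\label{lem:near}
If $\Omega_\lambda$ meets $V(t,\vep)$, then $|\wh h_\lambda-e(t)|<\vep$ on $V(t,\vep)\ssm\Omega_\lambda$.
\end{lemma}

\begin{proof}
At points of $\ol\Omega_\lambda\cap\partial\orb$ we have $\wh h_\lambda=e$. If $V(t,\vep)$ meets the half-disk cut off by a frontier line, then by connectedness it meets the closure of that line.
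\end{proof}

\begin{lemma}\label{lem:wide}
Let $V=V(t,\vep)$, and let $t_1,t_2\in V\cap\partial\orb$ satisfy $e(t_1)\ne e(t_2)$. There are neighborhoods $V_j$ of $t_j$, and finitely many rectangles in $V$, such that every shadow meeting both $V_1$ and $V_2$ contains one of the rectangles.
\end{lemma}

\begin{proof}
Put $V_j=V(t_j,\eta)$, where $3\eta=|e(t_1)-e(t_2)|$. The maps $e^\pm$ are constant on each singular tree, so each tree lies in $V$ or misses it. Removing the trees therefore leaves $V\cap\orb$ connected. Choose rectangles $B_1,\dots,B_k\subset V$ with consecutive ones overlapping, $B_1\subset V_1$ and $B_k\subset V_2$.

The frontier lines of a shadow are disjoint, and the shadow lies on one side of each. So a shadow meets $B_j$ in the empty set or in a single full horizontal or vertical strip, possibly all of $B_j$. It suffices to show that, for shadows meeting $V_1$ and $V_2$, the widest of these strips has width bounded below. A fine enough grid in each $B_j$ then gives the required rectangles.

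Otherwise, take such shadows $\Omega_{\lambda_n}$ for which all the widths tend to zero. The set $B_j\ssm\Omega_{\lambda_n}$ has at most two components, and $\wh h_{\lambda_n}$ is constant on each. If there are two, the values differ by $o(1)$, since they are the values of $e^+$, or of $e^-$, on the two sides of a thin strip. For large $n$, no $B_j\cap B_{j+1}$ lies in $\Omega_{\lambda_n}$. So the values on $B_1$ and $B_k$ differ by $o(1)$. By Lemma~\ref{lem:near} they differ by at least $\eta$, a contradiction.
\end{proof}

Each $\wh h_\lambda$ equals $e$ on $\wh K_\lambda$ and is constant on the closure of each complementary arc. So these loops are equicontinuous on $\partial\orb$. Let $\mc H$ be their closure in the uniform topology. If $f\in\mc H$ is not locally constant at $t$, then the cores of loops approaching $f$ have points approaching $t$. Hence $f(t)=e(t)$.

\begin{lemma}\label{lem:pin}
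Let $f\in\mc H$ be nonconstant on an open arc $J$. There are a neighborhood $\mc N$ of $f$, a closed arc $J'\subset J$, and finitely many pairs of rectangles $(R,R')$ such that:
\begin{enumerate}
\item if $\wh h_\lambda\in\mc N$, then $\Omega_\lambda\supset R\cup R'$ for one of the pairs;
\item if $\Omega_\lambda$ meets both rectangles of a pair, then $\wh K_\lambda$ meets $J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the set of points at which $f$ is not locally constant. Choose $t,t'\in K\cap J$ with $3\vep=|e(t)-e(t')|>0$, and let $J'\subset J$ be the arc between them. The neighborhood $V(t,\vep)$ contains two points $t_1,t_2\in K$ with distinct values of $e$. Apply Lemma~\ref{lem:wide} to them. If $\wh h_\lambda$ is close to $f$, then $\wh K_\lambda$, and hence $\Omega_\lambda$, meets $V_1$ and $V_2$. Doing the same at $t'$ gives (1), with $R\subset V(t,\vep)$ and $R'\subset V(t',\vep)$. For (2), Lemma~\ref{lem:near} shows that $\wh h_\lambda(t)\ne\wh h_\lambda(t')$.
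\end{proof}

\subsection{Limits of leaves}
Only the next lemma uses branching.

\begin{lemma}\label{lem:escape}
Suppose $\mc F$ has two-sided branching. If the leaves $\lambda_n$ escape and $\wh h_{\lambda_n}\to f$, then $f$ is constant.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:pin}, we may assume that all $\Omega_{\lambda_n}$ contain one rectangle $R$. The $\lambda_n$ are then comparable. By symmetry, assume they increase. For an orbit $\alpha$, let $U(\alpha)$ be the set of leaves lying below some leaf that $\alpha$ crosses. An orbit in $R$ crosses the $\lambda_n$ at times tending to $+\infty$. So on $R$ the set $U(\alpha)$ equals
\[
U=\{\nu:\nu<\lambda_n\text{ for some }n\}.
\]

The function $U(\cdot)$ is constant on each regular stable leaf. Indeed, two orbits in such a leaf are forward asymptotic after blowing down, and they return to a compact set away from the singular orbits at arbitrarily late times. So they come arbitrarily close to each other at arbitrarily late times, and at such times they cross the same leaves of $\wt{\mc F}$.

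By transitivity, some orbit has a dense backward half. Every point of its unstable leaf then has a dense $\Gamma$-orbit in $\orb$, and translates of this unstable leaf cross every rectangle. Thus, for any point $\alpha$ in any rectangle, the stable segment through $\alpha$ meets some translate $gR$. Nearby stable segments meet $gR$ too. So $U(\cdot)=gU$ at all points near $\alpha$ that lie on regular stable leaves.

The complement of the singular trees is connected, and regular stable leaves are dense. Hence $U(\cdot)=U$ on all regular stable leaves. Every leaf of $\wt{\mc F}$ is crossed by an orbit in one of them, so $U=\mc L$. But then any two leaves have a common upper bound, contrary to two-sided branching.
\end{proof}

\begin{lemma}\label{lem:hidden}
Let $\lambda_n$ be a strictly monotone sequence with at least one limit leaf, and suppose $\wh h_{\lambda_n}\to f$. Let $J$ be a component of the complement of $\ol{\bigcup_\kappa\wh K_\kappa}$, where $\kappa$ ranges over the limit leaves. Then $f$ is constant on $J$.
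\end{lemma}

\begin{proof}
Let $\mc P$ be the set of pairs $(J,f(\ol J))$ arising from counterexamples. The stabilizer of $J$ fixes its endpoints, and hence their images under $e$. If $\mc P\ne\varnothing$, Lemma~\ref{lem:zoom} gives counterexamples $(\lambda_{k,n})_n$, with limits $f_k$ and distinct arcs $J_k$, such that $\diam f_k(J_k)\ge\delta_0$. After passing to a subsequence, $f_k\to f\in\mc H$ and the $J_k$ converge to an open arc $J$ on which $f$ is nonconstant.

Apply Lemma~\ref{lem:pin}. For large $k$ we have $f_k\in\mc N$ and $J'\subset J_k$. After passing to subsequences in $k$ and $n$, all the shadows $\Omega_{\lambda_{k,n}}$ contain the same pair $R,R'$. Fix orbits $\alpha\in R$ and $\alpha'\in R'$. The leaves crossed by both form an open interval $\beta\subset\mc L$ containing every $\lambda_{k,n}$.

Each leaf of $\beta$ has core meeting $J'\subset J_k$, so it is not a limit leaf of $(\lambda_{k,n})_n$. This monotone sequence is therefore cofinal or coinitial in $\beta$. So there are only two possibilities for its set of limit leaves. That set determines the component $J_k\supset J'$, which contradicts the distinctness of the $J_k$.
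\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $P_n\subset\lambda_n$ be escaping half-planes with ideal arcs $A_n$. We first show that $\diam i_{\lambda_n}(A_n)\to0$. If not, pass to a subsequence such that $\wh h_{\lambda_n}\to f$ and the arcs $\wh\pi_{\lambda_n}^{-1}(A_n)$ converge to the closure of an open arc $J$ on which $f$ is nonconstant. By Lemma~\ref{lem:pin}, we may assume that the $\lambda_n$ meet a common orbit, and then that they are constant or strictly monotone. By Lemma~\ref{lem:escape} they do not escape.

Some leaf $\kappa$ with $\lambda_n\to\kappa$ has core meeting $J$. This is clear for a constant sequence, and otherwise follows from Lemma~\ref{lem:hidden}. Let $\wh\sigma_x$ denote the measures associated with the universal circle $\partial\orb$. There are $x\in\kappa$ and a closed arc $A\subset J$ with $\wh\sigma_x(A)>1/2$. For large $n$, points of $\lambda_n$ near $x$ then lie in $P_n$. This contradicts the assumption that the $P_n$ escape.

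Next we show that $\diam P_n\to0$. Let $x_n\in P_n$. After passing to a subsequence, write $x_n=g_ny_n$ with $y_n\to y$, $g_no\to z_+$ and $g_n^{-1}o\to z_-$. The measure $e_*\wh\sigma_y$ has no atom at $z_-$, since $e$ is finite-to-one. So $e_*\wh\sigma_{x_n}=(g_n)_*e_*\wh\sigma_{y_n}$ converges to the point mass at $z_+=\lim x_n$. By (F4), $e_*\wh\sigma_{x_n}$ gives $i_{\lambda_n}(A_n)$ mass at least $1/2$. Hence the Euclidean distance from $x_n$ to $i_{\lambda_n}(A_n)$ tends to zero, and $\diam P_n\to0$.

If $\mc F$ were not quasiconvex, there would be half-planes $P_n$, and points on geodesic segments with endpoints in $P_n$, at hyperbolic distance from $P_n$ tending to infinity. Translating these points into $D$ gives escaping half-planes whose diameters do not tend to zero.
\end{proof}

\section{One-sided branching}\label{sec:onesided}

Suppose $\mc F$ has one-sided branching, cooriented so that any two leaves have a common upper bound. The leaves above any given leaf then form a chain. Calegari constructed a transverse flow $\psi$ that is \emph{regulating} in the nonbranching direction, meaning that
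\[
\Omega_\mu\subset\Omega_\lambda\quad\text{whenever }\mu<\lambda
\]
\cite{Cal03}. Fenley showed that this flow is quasigeodesic, and that no leaf has limit set $\Sph$ \cite{Fen12}. So Section~\ref{sec:flowbg} applies to $\psi$.

We show that the leftmost circle is $\partial\orb$. The key point is Calegari's theorem that comparable leaves are asymptotic in a dense set of directions \cite{Cal03}. We prove the form of it that we need. We only use markers so thin that each of their transversals lies in a flow box.

\begin{lemma}\label{lem:long}
Every compact interval in $\mc L$ carries a marker, and every marker is contained in a section of $\partial\orb$.
\end{lemma}

\begin{proof}
The \emph{thickness} of $\beta=[\mu,\lambda]$ at $x\in\mu$ is the time the orbit of $x$ takes to reach $\lambda$. Every leaf lies below a translate of $\mu$. By compactness, there is $T$ such that every orbit segment of length $T$ crosses an entire translate of $\beta$.

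Suppose the thickness of $\beta$ is bounded below by $\delta>0$. An interval $[\mu',\lambda']$ with thickness less than $\delta$ somewhere contains no translate of $\beta$. So its thickness is at most $T$ everywhere. Then $\Omega_{\mu'}$ is open and closed in $\Omega_{\lambda'}$, and the two are equal. Thus shadows are locally constant on $\mc L$. This is absurd, since incomparable leaves have disjoint shadows. So every interval has arbitrarily small thickness.

Apply this to an interval containing two disjoint translates of $\beta$. We obtain translates of it crossed by orbit segments shrinking to a point $y$. In each of these, one of the two copies of $\beta$ lies weakly on one side of the leaf through $y$. Eventually that copy is covered by a marker from the leaf pocket theorem.

For the second claim, let $m$ be a marker over $[\mu,\lambda]$. Take orbits $\alpha_k$ through points going out its ray in $\mu$. Then $\omega_\nu(\alpha_k)\to m(\nu)$ for each $\nu\in[\mu,\lambda]$. A subsequential limit $u\in\ol\Omega_\mu$ of the $\alpha_k$ satisfies $\omega_\nu(u)=m(\nu)$ for all these $\nu$. If $u\in\partial\orb$, it is the required section. Otherwise $u$ lies on a frontier line of every $\Omega_\nu$. The half-disk cut off by this line for $\lambda$ lies in the corresponding half-disk for each $\nu$, and any of its ideal points will do.
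\end{proof}

\begin{lemma}\label{lem:dense}
For $\mu<\lambda$, the markers over $[\mu,\lambda]$ have dense endpoints in $\partial\mu$.
\end{lemma}

\begin{proof}
Let $x_n\in\mu$ converge to $p\in\partial\mu$. Choose $g_n$ and a subsequence so that $g_n^{-1}x_n$ converges to a point of a leaf $c$, and put $c_n=g_n^{-1}\mu$. After a further subsequence, there is $p_-\in\partial c$ such that $g_nq_n\to p$ whenever $q_n\in\partial c_n$ converges to a point of $\partial c\ssm\{p_-\}$.

Limit sets of leaves are proper closed subsets of $\Sph$, so some two leaves have disjoint limit sets. Translate a common upper bound of these two so that it lies below $c$. This gives a leaf $\nu<c$ whose limit set misses $i_c(p_-)$. For large $n$ we have $\nu<c_n$. By Lemma~\ref{lem:long}, there is a marker $m_n$ over an interval containing $\nu$, $c$ and $g_n^{-1}\lambda$, and it lies in a section $t_n\in\partial\orb$. We may assume $t_n\to t$.

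The points $i_c\wh\pi_c(t_n)=i(m_n)$ lie in the limit set of $\nu$, so $\wh\pi_c(t)\ne p_-$. Since $m_n(c_n)=\wh\pi_{c_n}(t_n)\to\wh\pi_c(t)$, the markers $g_nm_n$ meet $\partial\mu$ at points converging to $p$.
\end{proof}

\begin{proposition}\label{prop:onesided}
There is an equivariant homeomorphism $\Phi\colon\mc C\to\partial\orb$ with $\wh\pi_\lambda\circ\Phi=\pi_\lambda$ for all $\lambda$.
\end{proposition}

\begin{proof}
For $t\in\mc C$, put $F_\lambda(t)=\wh\pi_\lambda^{-1}(\pi_\lambda(t))$. Let $\mu<\lambda$. Choose two markers over $[\mu,\lambda]$ bounding a short arc around $\pi_\mu(t)$. They lie in sections $u,u'\in\partial\orb$, and the sections between $u$ and $u'$ fill the strip between the markers. Since $t$ is admissible it stays in this strip, so $F_\lambda(t)$ meets the arc between $u$ and $u'$. Shrinking the arc by Lemma~\ref{lem:dense}, we see that $F_\lambda(t)$ meets $F_\mu(t)$. By (F3) we have $\wh K_\mu\subset\wh K_\lambda$, so $F_\lambda(t)\subset F_\mu(t)$.

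Thus the arcs $F_\lambda(t)$ form a directed family, and their intersection is a nonempty arc or point on which every $\wh h_\lambda$ is constant. Any two points of $\orb$ lie in a common shadow. So Lemma~\ref{lem:near} shows that $e$ is constant on this intersection. By (F1) it is a single point $\Phi(t)$. The map $\Phi$ is equivariant and has closed graph. It is injective because $\mc C$ is minimal. Hence it is a homeomorphism.
\end{proof}

\section{Proving the main theorem}\label{sec:proof}

\subsection{Construction of the map}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
The continuous extension property was established in Section~\ref{sec:loops}. We claim that $s_p\mapsto i(p)$ is well defined and uniformly continuous on the set of special sections.

If not, there are points $p_n\in\partial\lambda_n$ and $p_n'\in\partial\lambda_n'$ such that $s_{p_n}$ and $s_{p_n'}$ converge to the same $s\in\mc C$, while $|i(p_n)-i(p_n')|$ is bounded away from zero. Let $I_n$ be arcs shrinking to $s$ that contain $s$, $s_{p_n}$ and $s_{p_n'}$. By Lemma~\ref{lem:sides}, $I_n$ meets $\Sigma_\nu$ for every $\nu\in\gamma(\lambda_n,\lambda_n')$. By equicontinuity, $|h_{\lambda_n}(s)-h_{\lambda_n'}(s)|$ is eventually bounded away from zero. Lemma~\ref{lem:reduce} gives an interval $[\mu,\lambda]$, contained in infinitely many of these paths, with $h_\mu(s)\ne h_\lambda(s)$. The sets $\Sigma_\nu$ are closed, so $s$ is anchored along $[\mu,\lambda]$. This contradicts Proposition~\ref{prop:const}.

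Special sections are dense, so the assignment extends to a continuous equivariant map $h\colon\mc C\to\Sph$. It agrees with $h_\lambda$ on $S_\lambda$, and hence on $\ol{S_\lambda}\supset K_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mc F$ has two-sided branching, combine Theorems~\ref{thm:flow} and~\ref{thm:qc}. If it has one-sided branching, then $e\circ\Phi$ is a Cannon--Thurston map by Proposition~\ref{prop:onesided} and (F4).
\end{proof}

\subsection{Dynamics on the leftmost circle}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
We first show that $h$ is not constant on any open arc $I$. By minimality, $I$ is not collapsed at some leaf. That leaf contains points $x_n$ with $\sigma_{x_n}(I)\to1$. Suppose $h$ is constant on $I$. Translating $x_n$ into $D$ and passing to a limit gives a point $y$ such that $h$ is constant on the support of $\sigma_y$. This contradicts Lemma~\ref{lem:nonconst}.

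Now suppose $h^{-1}(z)$ contains $k$ points. Each of the $k$ arcs between consecutive ones has image containing $z$ and some other point $z_j$. The geodesics from the $z_j$ to $z$ are asymptotic, so some tile $gD$ is within distance $1$ of all of them. The translates of our arcs by $g^{-1}$ have disjoint interiors, and each has image of diameter at least $\delta_0$. Uniform continuity of $h$ therefore bounds $k$.

Finally, let $g\in\Gamma$ be nontrivial, with attracting and repelling fixed points $g^\pm\in\Sph$. The set $h^{-1}(\{g^+,g^-\})$ is finite, nonempty and $g$-invariant, so a positive power $g^k$ fixes it pointwise. By equivariance, $g^k$ has no other fixed points. Each complementary arc is thus pushed from one endpoint to the other. By continuity, $h$ sends the first endpoint to $g^-$ and the second to $g^+$. So the points of $h^{-1}(g^+)$ attract, those of $h^{-1}(g^-)$ repel, and the two kinds alternate.
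\end{proof}

\end{document}
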